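\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\FF}{\textsc{First-Fit}}
\newcommand{\RF}{\textsc{Random-Fit}}
\newcommand{\Rank}{\textsc{Rank}}
\newcommand{\Mix}{\textsc{Mix}}
\newcommand{\Slot}{\textsc{Slot}}
\newcommand{\col}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\title{Randomized Online Edge Coloring of Trees\\ with a Fixed Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a tree arrive online, and as many as possible are to be properly colored with $k$ colors. Favrholdt and Mikkelsen showed that the best competitive ratio lies between $\frac{k-1}{k}$, the ratio of \FF, and $\frac{k}{k+1}$. They asked whether any algorithm is better than \FF.

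We answer this in the affirmative for every $k\ge2$. For two colors, we show that the optimal ratio is exactly $\frac23$. For general $k$, we give a randomized algorithm and an asymptotically matching upper bound: the optimal ratio is $1-1/(k+\frac12+o(1))$. Thus, the upper bound $\frac{k}{k+1}$ is tight for $k=2$, but not for large $k$.
\end{abstract}

\section{Introduction}

In the problem \textsc{Edge-$k$-Coloring}, introduced in \cite{FN}, an algorithm receives the edges of a graph one at a time. It must at once give each edge one of $k$ colors or reject it, and adjacent edges may not share a color. The objective is the number of colored edges. We consider \textsc{Edge-$k$-Coloring(Tree)}, where the complete input is a tree. The order is arbitrary, so an arriving edge may connect two components.

\paragraph{Quality measure.}
A randomized algorithm $R$ is \emph{$C$-competitive} if, for some constant $b_0$, every input $I$ satisfies $\E[R(I)]\ge C\cdot\OPT(I)-b_0$. Here $\OPT(I)$ is the offline optimum, and the input is fixed in advance. If $b_0=0$ works, $R$ is \emph{strictly} $C$-competitive. Let $C^*(k)$ be the supremum of all $C$ for which a $C$-competitive algorithm for trees exists. Our algorithms are strictly competitive, also on forests. Our upper bound allows any $b_0$ and uses only trees.

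\paragraph{Notation and terminology.}
The set of colors used so far at a vertex $v$ is $\col_v$. The other colors are \emph{available} at $v$, and $v$ is \emph{full} if there are none. A \emph{component} is a component of the forest revealed so far, rejected edges included. An algorithm is \emph{fair} if it rejects only edges that it cannot color.

\paragraph{Algorithms.}
\FF\ always picks the smallest color available at both endpoints. \RF, the randomized greedy algorithm of \cite{BMN}, picks one uniformly at random. We introduce two unfair algorithms: \Slot, for $k=2$, and \Rank, for any $k$. The algorithm \Mix\ makes one initial random choice between \RF\ and \Rank.

\paragraph{Previous results.}
Favrholdt and Mikkelsen \cite{FM} proved that \FF\ has ratio $\frac{k-1}{k}$ on trees, and that neither deterministic nor fair algorithms can do better. They also proved \cite[Theorem~5]{FM} that
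\begin{equation}\label{eq:FM}
C^*(k)\le\frac{k}{k+1}\qquad\text{for all }k\ge2.
\end{equation}
We know of no later improvement of either bound.

The case $k=1$ is online matching with edge arrivals. For forests, Buchbinder, Segev and Tkach \cite{BST} obtained the ratio $\frac59$, and Bosek, Gutowski, Putra and Zych-Pawlewicz \cite{BGPZ} recently showed that the optimal ratio is $\frac47$.

We use several ideas from earlier work. Keeping a surplus in each component, to be spent when components merge, is done for matching by Jiang and Zhang \cite{JZ} and in \cite{BGPZ}. Maintaining several matchings and selecting among them at random appears in \cite{BST}. The symmetry of \RF\ on trees is known; see \cite{DGS}. Keeping a count equal to the floor or ceiling of its mean is a standard form of dependent rounding; see \cite{NSW}. Our adversary combines the pendant stars from the proof of \eqref{eq:FM} with a pool of stars like the one in \cite{BMN}.

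\paragraph{Our contribution.}
For two colors, it was known that $\frac12\le C^*(2)\le\frac23$. We prove that $C^*(2)=\frac23$ (Theorem~\ref{thm:two}). For all $k\ge2$, we prove (Theorems~\ref{thm:upper} and~\ref{thm:mix}) that
\[
1-\frac{1}{k+\frac12-\frac1{4k-2}}\;\le\;C^*(k)\;\le\;1-\frac1{k+\frac12+O\bigl(\frac{\log\log k}{\log k}\bigr)}.
\]
The lower bound always exceeds $\frac{k-1}{k}$, which settles the question in \cite{FM}. If we write $C^*(k)=1-1/(k+\theta_k)$, the earlier results say that $0\le\theta_k\le1$. Ours give $\theta_2=1$ and $\theta_k\to\frac12$. We do not determine $C^*(k)$ exactly for any fixed $k\ge3$.

\section{Charging in a Rooted Tree}\label{sec:charging}

For the positive results, we root the final tree and let surplus flow towards the root. A forest is analyzed one tree at a time.

Let $e_v$ be the edge from $v$ to its parent, $n_v$ the number of children of $v$, and $T_v$ the set of edges in the subtree rooted at $v$. Fix an optimal solution $M$, and let $\mu_v$ be the number of child edges of $v$ in $M$. We call $v$ \emph{saturated} if $\mu_v=k$. In that case $e_v\notin M$. We will also use the bound
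\[
W:=\sum_v\min\{k,n_v\}\;\ge\;\sum_v\mu_v=\OPT .
\]

The following observation shows that the difficulty lies in merging components.

\begin{proposition}
Let $k\ge2$. If the revealed graph is connected at all times, the optimal ratio is $\frac{k}{k+1}$.
\end{proposition}

\begin{proof}
Simulate \FF\ with $k+1$ colors, and reject one color class, chosen uniformly in advance. Root the tree at an endpoint of the first edge. Each edge then leads to a new child, so the simulation colors at least $\min\{k,n_v\}$ child edges of every vertex $v$. The expected number of edges kept is at least $\frac{k}{k+1}W$. Conversely, the input proving \eqref{eq:FM} is a path followed by pendant stars, and it can be revealed in a connected order.
\end{proof}

\section{Coloring of Trees with Two Colors}

In this section $k=2$. We first assign an integer $x_e$ to each arriving edge, deterministically, and show that $\sum_e x_e\ge8\,\OPT$. We then show how to color each edge $e$ with probability at least $x_e/12$.

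The edges at a vertex are called \emph{first}, \emph{second} and \emph{late} (all others), by order of arrival. Let $e=vw$ arrive when its endpoints have degrees $d(v)\ge d(w)$. Its \emph{type} is $(\min\{d(v),2\},\min\{d(w),2\})$. Edges of types $(1,0)$ and $(2,0)$ are \emph{pendant at $v$}. Edges of types $(1,1)$, $(2,1)$ and $(2,2)$ are \emph{joins}.

A vertex is \emph{primary} if its first edge has type $(0,0)$, and \emph{ordinary} otherwise. An ordinary vertex is \emph{marked} if its second edge has type $(2,1)$. Every vertex $v$ has a counter $z_v$, which starts at $3$ if $v$ is primary and at $0$ otherwise. The values are as follows.

\begin{itemize}
\item Types $(0,0)$, $(1,0)$ and $(1,1)$ have $x_e=11$, $8$ and $5$, respectively.
\item Type $(2,0)$. The first late pendant edge at $v$ has $x_e=8-z_v$ and sets $z_v$ to $8$. The second one has $x_e=3$ if the second edge of $v$ is a join. In all other cases $x_e=0$.
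\item Type $(2,1)$. If $z_v=0$, then $x_e=5$ for unmarked $v$ and $x_e=3$ for marked $v$. If $z_v=3$, then $x_e=2$. Otherwise $x_e=0$. We add $x_e$ to $z_v$.
\item Type $(2,2)$. If $z_v=z_w=0$, the edge is \emph{active} and sets both counters to $3$. It has $x_e=3$ if neither endpoint is marked, and $x_e=2$ otherwise. In all other cases the edge is \emph{inactive} and $x_e=0$.
\end{itemize}
Thus, counters take values in $\{0,3,5,8\}$.

\begin{lemma}\label{lem:values}
$\sum_e x_e\ge8\,\OPT$.
\end{lemma}

\begin{proof}
On arrival, $e=vw$ is given a pair $(s_u(e),b_u(e))$ at each endpoint $u$:
\begin{center}
\begin{tabular}{l|c|c}
type & at $v$ & at $w$\\\hline
$(0,0)$ & $(8,3)$ & $(8,3)$\\
$(1,0)$, $(2,0)$ & $(x_e,0)$ & $(5,6)$\\
$(1,1)$ & $(5,3)$ & $(5,3)$\\
$(2,1)$ & $(x_e,3)$ & $(5,5)$\\\hline
active & \multicolumn{2}{c}{$(3,3)$ if $u$ is marked, otherwise $(3,5)$}\\
inactive & \multicolumn{2}{c}{$(0,8)$ if $z_u=0$, otherwise $(0,5)$}
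\end{tabular}
\end{center}
Root the tree at a leaf. For an edge $e=e_v$ with parent endpoint $p$, let
\[
\omega(e)=x_e+\sum_{f\in T_v}x_f-8|M\cap T_v|.
\]
We claim that $\omega(e)\ge s_p(e)$, and that $\omega(e)\ge s_p(e)+b_p(e)$ if $v$ is unsaturated. The only edge at the root is first there, so it has $s+b=11\geq 8$. The claim for this edge therefore gives the lemma.

We use induction from the leaves. Write $b=b_v$, and put
\[
Q=\sum_{f\ni v}s_v(f),\qquad \sigma=s_p(e)+s_v(e)-x_e,\qquad \tau=\sigma+b_p(e).
\]
The induction hypothesis gives $\omega(e)\ge x_e-s_v(e)+Q+\sum_f (b(f)-8)$, where $f$ ranges over the child edges of $v$ in $M$. Hence, it suffices to show that, for distinct edges $e,f,f'$ at $v$,
\[
\text{(A) } Q\ge\tau,\qquad
\text{(B) } Q+b(f)\ge8+\tau,\qquad
\text{(C) } Q+b(f)+b(f')\ge16+\sigma.
\]
If $v$ has degree $1$, then $Q=\tau$ and we are done. Otherwise, let $z$ be the final counter of $v$. Then $Q=5+y+z$, where $y=8$ if the second edge of $v$ is pendant at $v$ or $v$ has at least two late pendant edges, and $y=5$ otherwise. If $v$ is marked and a join raises its counter from $0$ to $3$, call that join \emph{special}. The following facts are read off from the rules and the table.
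\begin{enumerate}
\item[] Fact 1: $y+b(f)\ge8$, unless $f$ is the only late pendant edge at $v$. If $v$ is marked and $f$ is not late, then $y+b(f)\ge10$.
\item[] Fact 2: If $f$ is late and not special, then $z+b(f)\ge8$. If $f$ is special, then $z\ge3$ and $b(f)=3$.
\item[] Fact 3: $\sigma\le5$, and $\sigma=0$ if $e$ is inactive.
\item[] Fact 4: $\tau\le 11$, with equality only if $e$ is pendant at $v$. If $\tau\in\{9,10\}$, then $z\ge5$ or $e$ is special. If $5<\tau\le8$, then $e$ is second or $z\ge3$.
\end{enumerate}

\emph{Proof of (A).} We have $Q\ge10$. If $\tau=11$, then $y=8$ or $z=8$, so $Q\ge13$.

\emph{Proof of (B).} The table and Facts 1 and 2 give these lower bounds on $Q+b(f)$:
\begin{center}
\begin{tabular}{l|l}
$f$ first & $11+y+z$ if $v$ is ordinary; $8+y+z\ge 11+y$ if $v$ is primary\\
$f$ second & $13+z$; and $15+z$ if $v$ is marked\\
$f$ late, not special & $13+y$\\
$f$ special & $8+y+z\ge16$
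\end{tabular}
\end{center}
All of them are at least $13$, which handles $\tau\le5$. They are at least $16$ unless $f$ is second and $z=0$, which by Fact 4 handles $\tau\le8$.

If $z\ge5$, all bounds are at least $18$. The same holds if $e$ is special, since then $v$ is marked, $z\ge3$, and $f$ is not special. This handles $\tau\le10$.

Finally, let $e$ be pendant at $v$. If $e$ is second, then $y=8$ and $f$ is neither second nor special, so the bounds are at least $19$. If $e$ is late, then $z=8$ and $Q+b(f)=13+y+b(f)\ge21$ by Fact 1.

\emph{Proof of (C).} Suppose that $f$ or $f'$ is late. Name them so that $f'$ is late, preferring a pendant edge, and then a non-special one. Fact 1 then applies to $f$. The left side of (C) is $5+(y+b(f))+(z+b(f'))$. This is at least $5+8+8$ if $f'$ is not special. If $f'$ is special, then $f$ is not late, and we get at least $5+10+6$. Both sums are $21$.

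Otherwise, $f$ and $f'$ are the first two edges, and $e$ is late. The left side is at least $19+z$ for ordinary $v$, and at least $16+z\ge19$ for primary $v$. This suffices if $e$ is inactive. If $e$ is not inactive, then $z\ge3$ for ordinary $v$ and $z\ge5$ for primary $v$, so the left side is at least $21$.
\end{proof}

We now define \Slot, in the proof of the following lemma.

\begin{lemma}\label{lem:slot}
There is an online algorithm that colors each edge $e$ with probability at least $x_e/12$.
\end{lemma}

\begin{proof}
The algorithm selects a mode at the start. \emph{Mode I} has probability $\frac34$ and uses the symbols $1$, $2$ and \emph{blank}. \emph{Mode II} has probability $\frac14$ and uses the symbols $\sA,\sB,\sC$. These are translated into $1$, $2$ and blank by one uniformly random bijection, on which no other choice depends.

Each vertex has three \emph{slots}, which receive distinct symbols. Slot 1 is filled when the first edge arrives, and slots 2 and 3 when the second edge arrives. An edge may \emph{claim} one unclaimed slot at each endpoint, provided the two slots hold the same symbol. It gets the corresponding color. If the symbol stands for blank, or the edge claims nothing, the edge is rejected. The coloring is therefore proper.

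The \emph{mass} of a claim is $12$ times the probability that it is made and yields a color. We write it as a sum over the two modes. The first term is $9$ times the probability of a nonblank claim in Mode I. The second is $2$ times the probability of a claim in Mode II. The mass of a slot is the mass that a claim on it would have if it were always made. We maintain three invariants.
\begin{enumerate}
\item Given the mode, the states of different components are independent. The distribution of each is invariant under $1\leftrightarrow2$ in Mode I and under $\sB\leftrightarrow\sC$ in Mode II.
\item In Mode I, slots $1,2,3$ are nonblank with probabilities $\frac23,\frac23,\frac23$ at an ordinary vertex, and $1,\frac23,\frac13$ at a primary vertex.
\item In Mode II, slot 1 of a primary vertex holds $\sA$. Slot 3 holds $\sA$ with probability at most $\frac12$ at a marked vertex, and never at any other vertex.
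\end{enumerate}
Thus, slots 1 and 3 of a primary vertex have masses $9+2$ and $3+2$, and all other slots have mass $6+2$. Invariant 1 will hold because all rules are symmetric and use only the two endpoints and fresh random bits.

\paragraph{Filling slots 2 and 3.}
If the second edge of a vertex is a join and makes a claim, the claimed symbol goes into slot 2. Joins never claim blank in Mode I. In all other cases, slot 2 is filled as follows.

In Mode II it gets $\sA$ if slot 1 does not hold $\sA$, and otherwise $\sB$ or $\sC$ at random. In Mode I it gets a random color if slot 1 is blank, and otherwise the other color or blank. This last choice is biased so that, overall, slot 2 is nonblank given a nonblank slot 1 with probability $\frac12$ at an ordinary vertex and $\frac23$ at a primary vertex. This is possible if the conditional probability of a claim by a join does not exceed these numbers, which we check below. Slot 3 gets the remaining symbol. This gives Invariant 2 for slots 2 and 3.

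\paragraph{Type $(0,0)$.}
Both endpoints put the same symbol in slot 1: a random color in Mode I, and $\sA$ in Mode II. The edge claims it, with mass $11$.

\paragraph{Type $(1,1)$.}
Consider Mode I. If slot 1 is blank at some endpoint, the edge claims a random color that is in slot 1 of neither endpoint. If both hold the same color, it claims the other color with probability $0$, $\frac23$ or $1$, according as $0$, $1$ or $2$ endpoints are primary. The resulting claim probabilities are $\frac59$, $\frac59$ and $\frac12$. Given a nonblank slot 1, the probability is $\frac13$ at an ordinary endpoint and at most $\frac59$ at a primary one.

In Mode II, a claim is made only if both endpoints are primary. Then, with probability $\frac14$, the edge claims $\sB$ or $\sC$ at random. The total mass is $5$ in all cases.

\paragraph{Type $(2,1)$.}
The vertex $v$ offers its slot 3, if that is unclaimed (and, in Mode I, nonblank). The offer is \emph{usable} if its symbol differs from slot 1 of $w$.

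In Mode I, an offer is usable with probability $\frac23$ if $w$ is ordinary, and $\frac12$ if $w$ is primary. Given a nonblank slot 1 at $w$, the probability is $\frac12$.

In Mode II, let $q\le\frac12$ and $q'$ be the probabilities of $\sA$ in slot 3 of $v$ and slot 1 of $w$. The two symbols agree with probability $qq'+\frac12(1-q)(1-q')\le\frac12$. They never agree if $v$ is unmarked and $w$ is primary.

Consequently, usable offers have at least the following masses.
\begin{center}
\begin{tabular}{l|c|c|c}
state of $v$ & unclaimed mass of slot 3 & $w$ ordinary & $w$ primary\\\hline
$z_v=0$, unmarked & $6+2$ & $4+1$ & $3+2$\\
$z_v=0$, marked & $6+2$ & $2+1$ & $2+1$\\
$z_v=3$, ordinary & $4$ in Mode I & $2+0$ & $2+0$\\
$z_v=3$, primary & $3+2$ & $2+0$ & $0+2$
\end{tabular}
\end{center}
In the third row, we used that the join raising $z_v$ to $3$ claimed mass exactly $2$ in Mode I. This is the second row or the active case below.

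In each mode, a usable offer is claimed with the probability that makes the mass exactly as listed. The total is $x_e$. If $z_v\ge5$, nothing is claimed. Slot 3 of $w$ receives $\sA$ only if its slot 1 holds one of $\sB,\sC$ and the other one is offered. This has probability at most $\frac12$ and happens only for marked $w$, so Invariant 3 is preserved.

\paragraph{Type $(2,2)$.}
An active edge claims slot 3 of both endpoints if the symbols agree. In Mode II it does so only if neither endpoint is marked. The mass is $9\cdot(\frac23)^2\cdot\frac12=2$ in Mode I, plus $2\cdot\frac12=1$ if neither endpoint is marked. An inactive edge claims nothing.

\paragraph{Pendant edges.}
The edge uses slot 2 of $v$ if it is the second edge of $v$ or the second late pendant edge at $v$. Otherwise it uses slot 3. The symbol is copied to slot 1 of $w$, and the edge claims both slots if the one at $v$ is unclaimed. There is one exception, which preserves Invariant 2. In Mode I, a blank copied from slot 3 of a primary vertex is replaced by a random color with probability $\frac12$, and no claim is made.

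An edge of type $(1,0)$ gets mass $8$. A join claims no more from slot 3 than it adds to the counter, so the first late pendant edge gets at least $8-z_v$. A join claims at most $5$ from slot 2, so the second late pendant edge gets at least $3$ when this is required.

\medskip
All probabilities needed by the algorithm can be computed online. Indeed, a vertex has boundedly many states, and by independence the new distributions at $v$ and $w$ are determined by the old ones.
\end{proof}

Lemmas~\ref{lem:values} and~\ref{lem:slot}, together with \eqref{eq:FM}, give the optimal ratio.

\begin{theorem}\label{thm:two}
\Slot\ is strictly $\frac23$-competitive on forests, and $C^*(2)=\frac23$.
\end{theorem}

\section{Coloring of Trees with Any Number of Colors}

We begin with the negative result. The adversary builds chains of stars. To do well when the last star is connected to the rest of the input, the algorithm must reject few of its edges. The more edges it has accepted in earlier stars, the fewer it can afford to reject now, and this excess doubles with each star.

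\begin{theorem}\label{thm:upper}
Let $k\ge2$, $L=\lfloor\log_2k\rfloor$ and $t=\lceil\log_2L\rceil$. Then
\[
C^*(k)\le1-\frac{1}{k+\frac12+\frac{4t+6}{L}}.
\]
\end{theorem}

\begin{proof}
Put $\delta=(4t+5)/L$. Suppose that $R$ is $(1-\varepsilon)$-competitive with additive constant $b_0$, where $\varepsilon=1/(k+\theta)$ and $\theta>\frac12+\delta+\frac1L$. By \eqref{eq:FM}, $\theta\le1$. Hence $\delta<\frac12$ and $L>10$, so $1+\ln k\le L$. Let
\[
\theta'=(k-1)(1-k\varepsilon)=\frac{(k-1)\theta}{k+\theta}\ge\theta-\frac2k\ge\theta-\frac1L .
\]
Fix a positive multiple $N$ of $2^L$ with $N\ge b_0L$.

The adversary builds $N$ disjoint copies of a chain, in stages. In stage $n$, it reveals in each copy a star of $k-1$ edges from a vertex $u_n$ to new vertices. Here $u_1$ is new, and $u_{n+1}$ is a fixed leaf of the $n$th star. Let $r_n$ be the expected number of edges rejected in stage $n$, divided by $N$. Put $R_n=r_1+\dots+r_n$ and $h_n=n\theta'-R_n$, with $R_0=h_0=0$.

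For any $n\ge1$ and $j\in\{2,4,\dots,2^L\}$, the adversary can stop after stage $n$ and complete the input as follows.
\begin{enumerate}
\item In each copy, let $U$ consist of the $m=(n-1)(k-1)$ vertices other than $u_n$ in the first $n-1$ stars. Attach $k$ new leaves to every vertex of $U$.
\item Reveal $N/j$ new stars with $k-j$ edges each. Call their centers \emph{hubs}.
\item Assign the $N$ copies of $u_n$ to the hubs uniformly at random, $j$ to each hub. Connect each copy to its hub.
\item Add $N/j-1$ edges to obtain a tree.
\end{enumerate}
The edges from stage $n$ and from steps 1--3 form a forest of maximum degree at most $k$, which is $k$-edge-colorable. Hence $\OPT\ge NP$, where $P=km+k-1+k/j$.

We now bound the expected number of edges colored by $R$, divided by $N$. Let $\chi_n=1$ for $n\ge2$ and $\chi_1=0$. The set $U$ spans $m-\chi_n$ edges, and at most $k$ edges are colored at each of its vertices. So the edges meeting $U$ contribute at most $km-(m-\chi_n-R_{n-1})$. Stage $n$ contributes $k-1-r_n$, and step 4 at most $1/j$.

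For steps 2 and 3, consider the coloring after stage $n$. For each color, take the fraction of the copies of $u_n$ at which it is available. Let $p_1\ge\dots\ge p_k$ be these fractions. Then $\E\sum_ap_a\le1+r_n$. Define
\[
y_j=\sum_{a=1}^{j}\min\{1/j,\;p_a\}.
\]
Condition on the run up to the end of step 2. A hub with $i$ rejected edges has $j+i$ available colors. A color with fraction $p_a$ is used at this hub in step 3 with probability at most $\min\{1,jp_a\}$. So the expected number of edges colored at the hub in steps 2 and 3 is at most $(k-j-i)+(i+jy_j)$. These steps therefore contribute at most $k/j-1+\E y_j$.

The sum of the contributions is at least $(1-\varepsilon)P-1/L$. Since $\varepsilon P\le\varepsilon km+1+1/j$, this gives
\begin{equation}\label{eq:test}
r_n\le\chi_n-h_{n-1}+\E y_j+\frac2j+\frac1L .
\end{equation}

Next we average over the $L$ values of $j$. Fix $a$. At most $t$ of these values satisfy $a\le j<2^ta$, and the reciprocals of those with $j\ge2^ta$ sum to at most $2/(La)$. Thus,
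\[
\sum_jy_j\le t\sum_ap_a+\frac{2(1+\ln k)}{L}\le t\sum_ap_a+2 .
\]
As $\sum_j2/j\le2$, averaging \eqref{eq:test} yields
\[
r_n\le\chi_n-h_{n-1}+\frac{tr_n+t+5}{L}.
\]
Suppose $h_{n-1}\ge0$. Since $(t+5)/L<\frac12$, we first get $r_n\le3$, and then
\begin{equation}\label{eq:rec}
0\le r_n\le\chi_n-h_{n-1}+\delta .
\end{equation}

Let $\gamma=\theta'-\delta$, so that $\frac12<\gamma\le1$. By \eqref{eq:rec}, $h_1\ge\gamma$, and $h_n\ge2h_{n-1}-(1-\gamma)$ whenever $n\ge2$ and $h_{n-1}\ge0$. By induction,
\[
h_n\ge1-\gamma+2^{n-1}(2\gamma-1)\qquad\text{for all }n\ge1.
\]
But \eqref{eq:rec} also gives $h_n\le1+\delta$ for all $n$, a contradiction.
\end{proof}

We turn to the matching positive result. We will bound \RF\ in terms of $W$, and \Rank\ in terms of $2\,\OPT-W$. A suitable mixture then eliminates $W$. From now on, let $c=\frac{k}{k+1}$. Note that $k-ck=c$ and $1-c=c/k$.

\Rank\ keeps a \emph{rank} in $\{0,\dots,k\}$ for each component and a real \emph{load} $\ell_v$ for each vertex. Both are $0$ for a new vertex. Let $e=uv$ arrive, where the components of $u$ and $v$ have ranks $r\le r'$. Ties are broken by the order in which the endpoints are given.

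\begin{enumerate}
\item[] Step 1: Draw a color $a$ uniformly from those available at $v$, or from all colors if $v$ is full. Extend $\col_u$ uniformly at random to a set $F$ of $r$ colors. If $a\in F$, the edge is \emph{discarded}. It is then rejected, we put $\nu(e)=x(e)=0$, and the merged component gets rank $r'$.
\item[] Step 2: Otherwise, the edge is \emph{admitted}, and the merged component gets rank $\min\{k,r'+1\}$. Let $\nu(e)=1$ if $r'<k$, and $\nu(e)=c$ if $r'=k$. Put $x(e)=\min\{\nu(e),k-\ell_v\}$ and $\rho=\ell_v-\lfloor\ell_v\rfloor$. Color $e$ with $a$ with probability
\[
\min\Bigl\{1,\frac{x(e)}{1-\rho}\Bigr\}\ \text{ if }|\col_v|=\lfloor\ell_v\rfloor,
\qquad
\max\Bigl\{0,\frac{\rho+x(e)-1}{\rho}\Bigr\}\ \text{ otherwise}.
\]
Whether or not $e$ is colored, add $x(e)$ to $\ell_u$ and $\ell_v$.
\end{enumerate}

Both algorithms have a useful symmetry. The \emph{record} of a run states which edges so far were colored and, for \Rank, which were admitted. Given the record, the distribution of the coloring is invariant under permuting the colors in any one component. This follows by induction, since the treatment of an edge involves only the two merging components and commutes with renaming colors. In particular:
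\begin{quote}
$(*)$ Let $u$ and $v$ be in different components. Given the record and the coloring of the component of $u$, a uniformly random color available at a non-full vertex $v$ is uniform over all $k$ colors.
\end{quote}

\begin{lemma}\label{lem:rf}
$\E[\RF]\ge\frac{k-1}{k}W$.
\end{lemma}

\begin{proof}
Call $e_v$ \emph{lost} if it is rejected although the parent of $v$ is not full at that time. When $e_v$ arrives, $|\col_v|\le n_v$. So by $(*)$, $e_v$ is lost with probability at most $n_v/k$.

Let $V_v$ be the number of colored or lost child edges of $v$, minus $1$ if $e_v$ is lost. Then $\sum_vV_v$ is the number of colored edges.

If $n_v\le k-1$, then $v$ is never full when a child edge arrives. Every child edge is colored or lost, and $\E V_v\ge n_v-n_v/k$.

Let $n_v\ge k$. If $v$ never becomes full, then $V_v\ge n_v-1\ge k-1$. If it does, then either $k$ child edges are colored, or $k-1$ child edges and $e_v$ are. Again $V_v\ge k-1$.
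\end{proof}

If $v$ is the root, we let $\nu(e_v)=x(e_v)=0$.

\begin{lemma}\label{lem:round}
\Rank\ is well defined and produces a proper coloring. Given the record, an arriving edge is discarded with probability $r/k$. Moreover,
\[
\E[\Rank]\ge\E\sum_v\min\Bigl\{k-\nu(e_v),\sum_{w\text{ child of }v}\nu(e_w)\Bigr\}.
\]
\end{lemma}

\begin{proof}
The \emph{pattern} of admitted and discarded edges determines all ranks, loads and values $\nu,x$. We show the following by induction.
\begin{enumerate}
\item[(i)] All loads are at most $k$.
\item[(ii)] In a component of rank $r<k$, every vertex $w$ has $\ell_w=|\col_w|\le r$.
\item[(iii)] Given the pattern, $|\col_w|$ lies in $\{\lfloor\ell_w\rfloor,\lceil\ell_w\rceil\}$ and has mean $\ell_w$, for every vertex $w$.
\end{enumerate}
By (ii), the set $F$ exists. By $(*)$, the edge is discarded with probability $r/k$ given the record. This number depends only on the pattern, so conditioning on the outcome of Step 1 preserves (iii).

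Suppose that the edge is admitted. Then $r<k$, so $\ell_u$ is an integer below $k$. Given the pattern, the edge is colored with probability exactly $x(e)$. The new value of $|\col_v|$ lies in $\{\lfloor\ell_v\rfloor,\lfloor\ell_v\rfloor+1\}$ if $\rho+x(e)\le1$, and in $\{\lfloor\ell_v\rfloor+1,\lfloor\ell_v\rfloor+2\}$ otherwise. Its mean is the new load. This gives (i) and (iii) for $v$, and both are immediate for $u$. In particular, the edge is never colored when $v$ is full, so the color $a$ is legal. If $r'<k$, then $x(e)=1$, which gives (ii).

We conclude that $\E[\Rank]=\E\sum_ex(e)$. Now give each value $x(e_w)$ to the parent of $w$. In addition, let every vertex $v$ of final load $k$ pay $\nu(e_v)-x(e_v)$ to its parent. Such a vertex keeps at least $k-\nu(e_v)$. If $x(e)<\nu(e)$, then some endpoint of $e$ has final load $k$. Hence, a vertex of smaller load receives $\nu(e_w)$ in total from each child $w$, and pays nothing.
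\end{proof}

The ranks measure surplus. At any time, let $H_v$ be $c/k$ times the rank of the component of $v$. It starts at $0$, never decreases, and is at most $c$. Define
\[
g(e)=\E\,\nu(e)-c,\qquad G(v)=\sum_{e\in T_v}g(e),\qquad G(e_v)=G(v)+g(e_v).
\]

\begin{lemma}\label{lem:credit}
The following hold for every vertex $v$.
\begin{enumerate}
\item[(a)] $G(v)\ge0$ and $G(v)+(1-c)\Pr[\nu(e_v)=1]\le c$.
\item[(b)] Let $J$ be a set of child edges of $v$, and let $h$ be an edge at $v$ arriving no later than any edge of $J$. Then
\[
c\Pr[h\text{ is discarded}]+\sum_{f\in J}G(f)\le c .
\]
If $v$ is not the root and $h$ also arrives no later than $e_v$, the right side can be replaced by $G(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an arriving edge $e$. Let $H\le H'$ be the values at its endpoints just before it arrives, and $H^+$ the value just after. By Lemma~\ref{lem:round},
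\begin{equation}\label{eq:credit}
c\Pr[e\text{ is discarded}]=\E H,\qquad g(e)=\E[H^+-H-H'].
\end{equation}
To check the second identity, condition on the record. If $r'<k$, both sides equal $\frac1{k+1}-\frac rk$. If $r'=k$, both equal $-\frac{r}{k+1}$.

Let $w$ be a child of $v$, and call $T_w\cup\{e_w\}$ the \emph{branch} of $e_w$. We claim that $G(e_w)$ is the expected total increase of $H_v$ caused by edges of this branch. Sum the $H$-values of the distinct components that contain $v$ or a vertex of the subtree of $w$. This sum starts at $0$ and ends at the final value of $H_v$. A branch edge changes it by $H^+-H-H'$. Any other edge changes it exactly as it changes $H_v$. The claim now follows from \eqref{eq:credit}.

Thus, $G(v)$ is the expected increase of $H_v$ caused by edges of $T_v$. If $\nu(e_v)=1$, then $e_v$ causes a further increase of at least $c/k=1-c$. This proves (a).

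For (b), the branch of $f$ cannot affect $H_v$ before $f$ arrives. By \eqref{eq:credit}, $c\Pr[h\text{ is discarded}]$ is at most the expected increase of $H_v$ before $h$ arrives. So the terms on the left are bounded by disjoint parts of the total increase, which is at most $c$. If $h$ arrives no later than $e_v$, all these parts are caused by edges of $T_v$.
\end{proof}

\begin{lemma}\label{lem:rank}
$\E[\Rank]\ge c\,(2\,\OPT-W)$.
\end{lemma}

\begin{proof}
Let $\Delta_v=\min\{k,n_v\}-\mu_v\ge0$, and define
\[
\varphi_v=\min\Bigl\{k-\nu(e_v),\sum_{w\text{ child of }v}\nu(e_w)\Bigr\}-c(\mu_v-\Delta_v).
\]
Let $\Phi(v)$ be the expected sum of $\varphi$ over $v$ and its descendants. We have $\sum_v(\mu_v-\Delta_v)=2\,\OPT-W$. By Lemma~\ref{lem:round}, it therefore suffices to show that $\Phi\ge0$ at the root. We prove by induction from the leaves that
\[
\Phi(v)\ge
\begin{cases}
G(v)&\text{if $v$ is unsaturated},\\
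-G(e_v)&\text{if $v$ is saturated and not the root},\\
0&\text{if $v$ is the saturated root}.
\end{cases}
\]

\paragraph{Case 1: $v$ is unsaturated and all its child edges are in $M$.}
All children are unsaturated, $\Delta_v=0$, and $n_v\le k-1$. The minimum in $\varphi_v$ equals its second term. Hence $\Phi(v)\ge\sum_w(g(e_w)+G(w))=G(v)$.

\medskip
For the other two cases, let $J$ be the set of edges from $v$ to saturated children, and put $D=\sum_{f\in J}G(f)$. No edge of $J$ is in $M$. Let $Y=c$ if $J\ne\emptyset$ and its earliest edge is admitted, and $Y=0$ otherwise. By Lemma~\ref{lem:credit}(b),
\begin{equation}\label{eq:Y}
\E Y\ge D.
\end{equation}
Let $Z$ count the discarded child edges of $v$ in $M$. Admitted edges have $\nu\ge c$, so $\sum_w\nu(e_w)\ge c\mu_v+Y-cZ$.

If $e_w\in M$, then $w$ is unsaturated. Lemma~\ref{lem:credit}(b), applied at $w$ with the empty set and $h=e_w$, gives $c\Pr[e_w\text{ is discarded}]\le G(w)\le\Phi(w)$. So these children pay for $c\,\E Z$. The other unsaturated children have $\Phi\ge0$, and the saturated ones contribute at least $-D$. Therefore,
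\begin{equation}\label{eq:main}
\Phi(v)\ge\E\min\{k-c\mu_v-\nu(e_v),\,Y\}+c\Delta_v-D .
\end{equation}

\paragraph{Case 2: $v$ is unsaturated and has a child edge outside $M$.}
Here $\Delta_v\ge1$ and $k-c\mu_v\ge2c$. Since $Y\le c$, the minimum in \eqref{eq:main} is at least $Y$ if $\nu(e_v)\le c$, and at least $Y-(1-c)$ if $\nu(e_v)=1$. By \eqref{eq:Y} and Lemma~\ref{lem:credit}(a),
\[
\Phi(v)\ge c-(1-c)\Pr[\nu(e_v)=1]\ge G(v).
\]

\paragraph{Case 3: $v$ is saturated.}
Here $\Delta_v=0$ and $k-c\mu_v=c$. If $v$ is the root, \eqref{eq:Y} and \eqref{eq:main} give $\Phi(v)\ge0$.

Otherwise, the minimum in \eqref{eq:main} equals $c-\nu(e_v)$, except when $e_v$ is discarded and $Y=0$. In that event it is smaller by $c$, and the earliest edge $h$ of $J\cup\{e_v\}$ is discarded. By Lemma~\ref{lem:credit}(b),
\[
\Phi(v)\ge-g(e_v)-c\Pr[h\text{ is discarded}]-D\ge-g(e_v)-G(v)=-G(e_v).\qedhere
\]
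\end{proof}

\Mix\ runs \RF\ with probability $\frac{k^2}{2k^2-1}$, and \Rank\ otherwise.

\begin{theorem}\label{thm:mix}
For every $k\ge2$, \Mix\ is strictly $C$-competitive on forests, where
\[
C=\frac{2k(k-1)}{2k^2-1}=1-\frac1{k+\frac12-\frac1{4k-2}}>\frac{k-1}{k}.
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rf} and~\ref{lem:rank},
\[
\E[\Mix]\ge\frac{k^2}{2k^2-1}\cdot\frac{k-1}{k}\,W+\frac{k^2-1}{2k^2-1}\cdot\frac{k}{k+1}\,(2\,\OPT-W)=\frac{2k(k-1)}{2k^2-1}\,\OPT.\qedhere
\]
\end{proof}

Combining Theorems~\ref{thm:upper} and~\ref{thm:mix}, we see that \Mix\ is optimal up to and including the term of order $1/k^2$, the first term on which the bounds of \cite{FM} differ.

\begin{corollary}
As $k\to\infty$,
\[
C^*(k)=1-\frac1k+\frac1{2k^2}+O\Bigl(\frac{\log\log k}{k^2\log k}\Bigr).
\]
\end{corollary}

\section{Open Problems}

The exact value of $C^*(k)$ remains unknown for each fixed $k\ge3$. For instance, we have $\frac{12}{17}\le C^*(3)\le\frac34$. The constants in Theorem~\ref{thm:upper} are not optimized, and it improves on \eqref{eq:FM} only for very large $k$ ($k\ge2^{69}$ suffices). What is the smallest $k\geq 2$ with $C^*(k)<\frac{k}{k+1}$?

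We also do not know the rate at which $\theta_k$ tends to $\frac12$. The error term in Theorem~\ref{thm:upper} comes from algorithms that tend to leave the same colors available at different vertices. \Slot\ does this for two colors, whereas \Mix\ treats all colors alike.

\end{document}
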